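# One-Layer Multi-Angle QAOA Needs Only Two Angles on Triangle-Free Expanders

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-angle QAOA (ma-QAOA) assigns a separate angle to every vertex and edge of a Max-Cut instance. Simulations on 8-vertex graphs indicate that graph symmetries can often remove about 28% of these angles without lowering the objective. We prove a much larger reduction that requires no symmetry. Let $G$ be a triangle-free $D$-regular graph on $n$ vertices, and let $q$ be the least positive eigenvalue of its signless Laplacian. If $q$ exceeds an absolute constant, then at depth one all $(D/2+1)n$ angles can be replaced by two explicit angles with no loss. If $q<4/3$, two angles are strictly worse, so the threshold is determined up to a constant factor. Two angles also suffice for almost all triangle-free $D$-regular graphs for each $D\ge81$, although almost none of them has a nontrivial automorphism. On every triangle-free regular graph, the extra angles increase the gain over a random cut by a factor of at most $1+O(D^{-2})$, and this order is attained. On arbitrary triangle-free graphs, an explicit family with $3n$ real parameters and at most $n$ marked edges contains a global optimum.

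## 1. Introduction

The quantum approximate optimization algorithm (QAOA) [1] uses two parameters per circuit layer. Its multi-angle extension [2] uses the same gates but gives each its own parameter. This can improve the solution, at the price of a classical search whose dimension grows with the instance. Herrman et al. [2] asked for a characterization of the graphs on which the improvement is insignificant.

Shi et al. [3] reduced the search by tying together angles related by an automorphism. At depth one, they found numerically that some symmetry preserves the objective on 67.4% of the connected 8-vertex graphs with nontrivial symmetry, and that it removes 28.1% of the parameters on average. Tying by the full automorphism group was lossless on 35.9% of these graphs. They left open how to remove redundant parameters from graphs that have no symmetry.

In this work we address both questions at depth one for triangle-free graphs. For regular graphs we show that the bottom of the spectrum controls the redundancy. Above a constant spectral threshold, standard QAOA attains the global optimum of ma-QAOA. The fraction of parameters removed without loss then tends to 100% as the graph grows. Below a smaller constant threshold, ma-QAOA is strictly better, even on graphs whose symmetries tie all the angles. We also find the worst-case order of this advantage and give a lossless reduction for irregular graphs. All results are analytic.

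Section 2 fixes notation. Section 3 develops two upper bounds on the ma-QAOA objective. Section 4 states and proves the results, and Section 5 discusses their scope and related work.

## 2. Background

### 2.1 ma-QAOA on the Max-Cut Problem

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. Put $C_{uv}=(I-Z_uZ_v)/2$ and $H_c=\sum_{uv\in E}C_{uv}$. One layer of ma-QAOA prepares
$$
\prod_{u\in V}e^{-i\beta_uX_u}\prod_{uv\in E}e^{-i\gamma_{uv}C_{uv}}\,|+\rangle^{\otimes n}.
$$
Write $s_u=\sin2\beta_u$ and $c_u=\cos2\beta_u$. Sums over $(u,v)$ run over *arcs*, meaning both orientations of each edge. For triangle-free $G$, Theorem IV.1 of [2] gives
$$
\langle H_c\rangle=\frac m2+\frac\Phi2,\qquad
\Phi=\sum_{(u,v)}f_{uv},\qquad
f_{uv}=s_uc_v\sin\gamma_{uv}\prod_{w\sim u,\;w\ne v}\cos\gamma_{uw}.\tag{1}
$$
Thus $\Phi$ is twice the gain over a uniformly random cut. Let $\Phi_{\rm ma}$ be its maximum over all angles.

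Replacing each trigonometric factor by its absolute value cannot decrease $\Phi$. We may therefore assume $\beta_u\in[0,\pi/4]$ and $\gamma_{uv}\in[0,\pi/2]$. With $x_u=c_u^2$ and $p_{uv}=\sin^2\gamma_{uv}$,
$$
f_{uv}^2=(1-x_u)\,x_v\,p_{uv}\prod_{w\sim u,\;w\neq v}(1-p_{uw}).\tag{2}
$$

Standard QAOA uses one $\beta$ and one $\gamma$. On a triangle-free $D$-regular graph, it is maximized at $\beta=\pi/8$ and $\sin^2\gamma=1/D$ [5], with value
$$
\Phi_{\rm QAOA}=\frac{ng}{2},\qquad g=g_D=\kappa\sqrt D,\qquad \kappa^2=\Big(1-\frac1D\Big)^{D-1}\ge \frac1{\mathrm e}.
$$

### 2.2 Graph Symmetries and Spectra

The variants of [3] tie angles along the orbits of the full automorphism group (max-sym-QAOA), along the orbits of one automorphism (best-1sym-QAOA), or in random groups. Each contains standard QAOA, so each has an optimum between $\Phi_{\rm QAOA}$ and $\Phi_{\rm ma}$.

Except in Section 4.4, $G$ is $D$-regular with $D\ge2$. Let $\lambda_{\min}$ be its least adjacency eigenvalue. The *signless Laplacian* $Q$ is the adjacency matrix plus $DI$. It satisfies
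$$
y^TQy=\sum_{uv\in E}(y_u+y_v)^2 .
$$
Let $q=q(G)$ be the least positive eigenvalue of $Q$. If no component of $G$ is bipartite, then $q=D+\lambda_{\min}$.

We always have $q\le D$. Indeed, a nonbipartite component has a negative adjacency eigenvalue greater than $-D$. A bipartite component has at least four vertices and a symmetric spectrum in which $\pm D$ are simple, so it has an eigenvalue in $(-D,0]$.

## 3. Methods

We measure the departure of the vertex angles from those of QAOA by $y_u=x_u-\frac12$. Let $\bar x_u$ be the average of $x_v$ over the neighbors of $u$. Then
$$
\bar x_u-s_u^2=(Qy)_u/D.\tag{3}
$$
Our first bound lets each vertex choose its edge angles independently. The second uses the fact that the two ends of an edge share one angle.

### 3.1 Optimizing a Single Vertex

For $x\in[0,1]^D$ define
$$
h(x)=\max_{p\in[0,1]^D}\ \sum_v\Big(x_vp_v\prod_{w\ne v}(1-p_w)\Big)^{1/2}.
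$$
This is the maximal product-state overlap of an unnormalized W state. The stationarity equations used below are those of Tamaryan, Sudbery, and Tamaryan [7].

**Lemma 1.** Put $T=\sum_vx_v$ and $\mathcal E=h(x)^2/\kappa^2-T$.

1. $\mathcal E\le \mathrm e-1$.
2. If $T>4$, then $(T-4)\,\mathcal E\le\sum_v(x_v-T/D)^2$. If in addition all $x_v$ are equal, the only maximizer is $p\equiv1/D$.
3. If $D>8$, then $\mathcal E\le \frac KD\sum_v(2x_v-1)^2$, where $K=(\mathrm e-1)/(1-8/D)^2$.

*Proof.* Assume $h>0$ and fix a maximizer $p$.

Suppose some $p_v=1$. Then $h^2\le x_v$, so $\mathcal E\le(\mathrm e-1)x_v$, and $\mathcal E<0$ when $T>4$. This case cannot occur when $T>4$ and all $x_v$ are equal, because $p\equiv1/D$ then shows $\mathcal E\geq0$.

Now suppose all $p_v<1$. As a function of $\gamma_v=\arcsin\sqrt{p_v}$, the objective is $a\sin\gamma_v+b\cos\gamma_v$, where $a^2=x_v\prod_{w\neq v}(1-p_w)$ and $b\ge0$. At the maximum $\sin\gamma_v=a/h$, so the $v$th summand equals $p_vh$. Put $R=h^2/\prod_w(1-p_w)$ and $\sigma=\sum_vp_v^2$. We obtain
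$$
\sum_vp_v=1,\qquad x_v=Rp_v(1-p_v),\qquad T=R(1-\sigma).
$$
Let $p_1$ be the largest entry. Then $\sigma\le p_1$ and $\prod_w(1-p_w)\le(1-p_1)\mathrm e^{p_1-1}$. Hence
$$
\mathcal E\le R(1-p_1)(\mathrm e^{p_1}-1)=x_1\frac{\mathrm e^{p_1}-1}{p_1}\le \mathrm e-1,
$$
which proves part 1.

If $p_1>1/2$, then $T\le R(1-p_1^2)=x_1(1+p_1)/p_1<3$. So $T>4$ forces $p_1\le1/2$. The AM–GM inequality gives $\prod_w(1-p_w)\le\kappa^2(1-1/D)$, and therefore
$$
\mathcal E\le R(\sigma-1/D)=R\sum_v(p_v-1/D)^2.
$$
Moreover, $|x_v-x_w|\ge R(1-2p_1)|p_v-p_w|$ for all $v,w$, and $R^2(1-2p_1)^2=R(R-4x_1)\ge R(T-4)$. Summing the squared differences over all pairs gives
$$
\sum_v(x_v-T/D)^2\ge R(T-4)\sum_v(p_v-1/D)^2 .
$$
Both claims of part 2 follow.

For part 3, assume $\mathcal E>0$ and put $\theta=\mathcal E/(\mathrm e-1)\le\min\{1,\mathcal E\}$. We have
$$
\frac1D\sum_v(2x_v-1)^2=\frac4D\sum_v(x_v-T/D)^2+(1-2T/D)^2 .
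$$
If $T\le4$, this is at least $\theta(1-8/D)^2$. If $T>4$, part 2 shows that it is at least
$$
\theta\Big[\frac{4(T-4)}D+\Big(1-\frac{2T}D\Big)^2\Big]
=\theta\Big[1-\frac{16}D+\frac{4T^2}{D^2}\Big]\ge\theta\Big(1-\frac8D\Big)^2.\qquad\square
$$

### 3.2 An Entropy Bound

Let $d(a\|b)=a\log(a/b)-a+b$ for $a\geq0$ and $b>0$. We use three standard facts:
$$
d(a\|b)\ge a\lambda-b(\mathrm e^\lambda-1)\quad\text{for all real }\lambda,\tag{4}
$$
$$
(\sqrt a-\sqrt b)^2\le d(a\|b)\le(a-b)^2/b,\tag{5}
$$
and the log-sum inequality $d(\sum a_i\|\sum b_i)\le\sum d(a_i\|b_i)$.

In this subsection and the next, all $x_u$ and $p_{uv}$ lie in $(0,1)$. For an arc $(u,v)$ and its edge $e=uv$, define
$$
a_{uv}=\frac Dg f_{uv},\qquad o_u=\frac1D\sum_{v\sim u}a_{uv},
$$
$$
A_e=a_{uv}+a_{vu},\qquad O_e=o_u+o_v,\qquad w_e=\frac{A_e}{O_e}\in(0,D).
$$
At the QAOA optimum, $a_{uv}=o_u=1/2$ and $w_e=1$. Put $S=D\Phi/g$. Then
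$$
\sum_{(u,v)}a_{uv}=\sum_eA_e=\sum_eO_e=\sum_{(u,v)}o_uw_{uv}=S.\tag{6}
$$
Define three nonnegative quantities:
$$
\Gamma=\sum_e\Gamma_e,\quad\text{where }\Gamma_e=O_e\,d(D-w_e\|D-1),
$$
$$
\Xi=\sum_{(u,v)}d(a_{uv}\|o_uw_{uv}),\qquad
\Delta=\sum_{(u,v)}\big[d(a_{uv}\|x_v)+d(o_u\|1-x_u)\big].
$$

**Lemma 2.** We have $2S-nD\le\Gamma-\Xi-\Delta$ and $\|Qy\|^2\le4D\Delta$.

*Proof.* Take logarithms in (2), multiply by $a_{uv}$, and sum over arcs. The terms containing $p_e$ are
$$
A_e\log p_e+(DO_e-A_e)\log(1-p_e).
$$
This expression is largest at $p_e=w_e/D$, so we substitute that value to get an upper bound. Next we use
$$
f_{uv}^2=a_{uv}^2D^{-1}(1-1/D)^{D-1},\qquad\sum_eO_e(D-w_e)=(D-1)S.
$$
The result is
$$
\sum_{(u,v)}a_{uv}\log\frac{a_{uv}^2}{(1-x_u)x_vw_{uv}}
\le\sum_eO_e(D-w_e)\log\frac{D-w_e}{D-1}.
$$
The right side equals $\Gamma$ because $\sum_eO_e(w_e-1)=0$. On the left, split the logarithm as
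$$
\log\frac{a_{uv}}{x_v}+\log\frac{a_{uv}}{o_uw_{uv}}+\log\frac{o_u}{1-x_u}.
$$
By (6), the left side equals $\Delta+\Xi+2S-nD$. This proves the first claim.

For the second, use the log-sum inequality and the identity
$$
d(o\|a)+d(o\|b)=2d(o\|\sqrt{ab})+(\sqrt a-\sqrt b)^2 .
$$
They give
$$
\Delta\ge D\sum_u\big[d(o_u\|\bar x_u)+d(o_u\|s_u^2)\big]
\ge D\sum_u(\sqrt{\bar x_u}-s_u)^2\ge\frac D4\sum_u(\bar x_u-s_u^2)^2.
$$
Now apply (3). $\square$

Any advantage over QAOA must therefore come from $\Gamma$. The term $\Xi$ is a penalty paid when the two ends of an edge favor different angles.

### 3.3 A Spectral Certificate

Fix $C=3\cdot10^5$. We have not optimized this constant.

**Lemma 3.** If $D\ge C$, then for all angles
$$
\frac{2\Phi}g\le n+\frac{y^TQ(CI-Q)y}{24D^2}.
$$

*Proof.* By continuity we may work in the setting of Section 3.2. For $e=uv$ put
$$
z_e=y_u+y_v,\qquad \zeta_e=\frac{w_e-1}{w_e+1}\in(-1,1),\qquad J=\frac1D\sum_e\zeta_e^2 .
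$$
Let $\delta_e^2$ be the contribution of the two arcs of $e$ to $\Delta$, so that $\Delta=\sum_e\delta_e^2$.

*Step 1: $\zeta$ is close to $z$.* By the log-sum inequality and (5), the points
$$
(\sqrt{O_e},\sqrt{A_e})\quad\text{and}\quad(\sqrt{1-z_e},\sqrt{1+z_e})
$$
are at distance at most $\delta_e$. The second point has norm $\sqrt2$. If their polar angles are $\varphi$ and $\varphi_0$, then $\sqrt2\,|\sin(\varphi-\varphi_0)|\le\delta_e$. Also $\zeta_e=-\cos2\varphi$ and $z_e=-\cos2\varphi_0$. Hence
$$
|\zeta_e-z_e|\le\sqrt2\,\delta_e,\qquad A_e+O_e\le(\sqrt2+\delta_e)^2\le4+2\delta_e^2.\tag{7}
$$
Put $\eta_u=\sum_{e\ni u}\zeta_e$, and note that $(Qy)_u=\sum_{e\ni u}z_e$. By (7) and Cauchy–Schwarz, $\|\eta-Qy\|^2\le4D\Delta$. With Lemma 2, this gives the first of the following bounds, and the second follows directly from (7):
$$
\|\eta\|\le4\sqrt{D\Delta},\qquad J\le\frac{2y^TQy+4\Delta}D.\tag{8}
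$$

*Step 2: light edges.* Call $e$ *light* if $w_e\le3$, and *heavy* otherwise. For a light edge, (5) and (7) give
$$
\Gamma_e\le\frac{O_e(w_e-1)^2}{D-1}=\frac{(1+w_e)(A_e+O_e)\zeta_e^2}{D-1}\le\frac{16\zeta_e^2+8\delta_e^2}{D-1}.
$$
Therefore
$$
\sum_{e\text{ light}}\Gamma_e\le17J+\frac{9\Delta}D.\tag{9}
$$

*Step 3: heavy edges are offset by $\Xi$.* Put $\alpha_{uv}=a_{uv}/(Do_u)$, so that $\sum_{v\sim u}\alpha_{uv}=1$. Put $\hat p_e=w_e/D$. Then
$$
\hat p_{uv}=\frac{o_u\alpha_{uv}+o_v\alpha_{vu}}{o_u+o_v},\qquad
\Xi=\sum_uDo_u\sum_{v\sim u}d(\alpha_{uv}\|\hat p_{uv}).
$$
The function $\psi(t)=d(1-t\|1)=t+(1-t)\log(1-t)$ is convex and vanishes at $0$. A heavy edge has $\hat p_e\ge1/D$, and $d(a\|b)$ is increasing in $b$ for $b\ge a$. For a heavy edge it follows that
$$
\Gamma_e=DO_e\,d(1-\hat p_e\|1-1/D)\le DO_e\psi(\hat p_e)\le Do_u\psi(\alpha_{uv})+Do_v\psi(\alpha_{vu}).
$$

Let $U$ be the set of vertices that meet a heavy edge, and fix $u\in U$. Let $\mu$ be the largest $\alpha_{uv}$ over the heavy edges at $u$, attained at $v=u^*$. Let $M\ge\mu$ be the sum of these $\alpha_{uv}$. Let $W_u$ be the sum of $\hat p_{uv}$ over the light edges at $u$.

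By convexity, $\psi(\alpha)\le\alpha\psi(\mu)/\mu$ for $\alpha\le\mu$. Using this on the heavy edges, and (4) with $\lambda=\log(1-\mu)$ on the light ones, we get
$$
\begin{aligned}
\sum_{uv\text{ heavy}}\psi(\alpha_{uv})-\sum_{uv\text{ light}}d(\alpha_{uv}\|\hat p_{uv})
&\le\frac M\mu\psi(\mu)-(1-M)\log(1-\mu)-\mu W_u\\
&=M\Big(1+\frac{\log(1-\mu)}\mu\Big)-\log(1-\mu)-\mu W_u\\
&\le\mu(1-W_u).
\end{aligned}
$$
The last step holds because the coefficient of $M$ is negative and $M\geq\mu$.

Multiply by $Do_u$ and sum over $U$. With $t_u=\max\{0,1-W_u\}\in[0,1]$, we obtain
$$
\sum_{e\text{ heavy}}\Gamma_e-\Xi\le\sum_{u\in U}a_{uu^*}t_u .
$$
By (4) with $\lambda=2t_u$, and since $x_{u^*}\le1$,
$$
a_{uu^*}t_u\le\tfrac12d(a_{uu^*}\|x_{u^*})+\tfrac12(\mathrm e^{2t_u}-1)\le\tfrac12d(a_{uu^*}\|x_{u^*})+3.2\,t_u .
$$
The arcs $(u,u^*)$ are distinct, so
$$
\sum_{e\text{ heavy}}\Gamma_e-\Xi\le\frac\Delta2+3.2\sum_{u\in U}t_u.\tag{10}
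$$

*Step 4: bounding $t_u$.* Let $k_u$ be the number of heavy edges at $u$. Since $w_e=(1+\zeta_e)/(1-\zeta_e)\ge1+2\zeta_e$ and $\zeta_e<1$,
$$
D(1-W_u)=k_u+\sum_{e\ni u\text{ light}}(1-w_e)\le k_u-2\sum_{e\ni u\text{ light}}\zeta_e\le3k_u+2|\eta_u|.
$$
Every heavy edge has $\zeta_e>1/2$, so $|U|\le\sum_uk_u\le8DJ$. Cauchy–Schwarz and (8) give
$$
\sum_{u\in U}t_u\le24J+8\sqrt{8J\Delta}.
$$
By AM–GM, $25.6\sqrt{8J\Delta}\le\Delta/4+5243J$. Combining these bounds with (9) and (10) yields
$$
\Gamma-\Xi\le\frac34\Delta+\frac{9\Delta}D+5400J .
$$

*Step 5: conclusion.* Lemma 2 and (8) now give
$$
2S-nD\le-\Big(\frac14-\frac{21609}D\Big)\Delta+\frac{10800}D\,y^TQy .
$$
For $D\ge C$, the expression in parentheses exceeds $1/6$. Using $\Delta\ge\|Qy\|^2/(4D)$, we find
$$
2S-nD\le\frac{259200\,y^TQy-\|Qy\|^2}{24D}.
$$
Since $Q$ is positive semidefinite and $259200\le C$, dividing by $D$ proves the lemma. $\square$

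## 4. Results

### 4.1 QAOA vs. ma-QAOA

**Theorem 1.** Let $G$ be a triangle-free $D$-regular graph. Then $\Phi_{\rm ma}=\Phi_{\rm QAOA}$ if either

- (a) $D+\lambda_{\min}\ge7\sqrt D$, or
- (b) $q(G)\ge C$.

In case (a), every global maximizer has $\cos^22\beta_u=1/2$ at all vertices and $\sin^2\gamma_{uv}=1/D$ on all edges.

*Proof.* In case (b), $D\ge q\ge C$, so Lemma 3 applies. Every eigenvalue of $Q$ is either zero or at least $C$. Hence $Q(CI-Q)$ is negative semidefinite, and $\Phi\le ng/2$.

In case (a), $\lambda_{\min}<0$ forces $D\ge50$, so the constant in Lemma 1 satisfies $K<2.44$. Let $h_u$ be the value of $h$ at $(x_v)_{v\sim u}$. Put
$$
\xi_u=\max\{h_u^2/g^2,\ \bar x_u\},\qquad\epsilon_u=\xi_u-\bar x_u\ge0 .
$$
The function $h$ is monotone, and $h(1,\dots,1)=g$ by part 2 of Lemma 1. Thus $\xi_u\le1$. Part 3 gives $\sum_u\epsilon_u\le4K\|y\|^2/D$.

We have $\Phi\le\sum_us_uh_u$ and $\sum_u(s_u^2+\bar x_u)=n$. Therefore
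$$
\frac{2\Phi}g\le\sum_u2s_u\sqrt{\xi_u}=n+\sum_u\epsilon_u-\sum_u(\sqrt{\xi_u}-s_u)^2.\tag{11}
$$

Let $\varrho=(D+\lambda_{\min})/D\le1$. Since $\sqrt{\xi_u}+s_u\le2$,
$$
4(\sqrt{\xi_u}-s_u)^2\ge(\xi_u-s_u^2)^2\ge2\varrho\,y_u(\xi_u-s_u^2)-\varrho^2y_u^2 .
$$
By (3), $\xi_u-s_u^2=(Qy)_u/D+\epsilon_u$. We also have $y^TQy\ge D\varrho\|y\|^2$ and $2y_u\ge-1$. Summing over $u$ gives
$$
4\sum_u(\sqrt{\xi_u}-s_u)^2\ge\varrho^2\|y\|^2-\sum_u\epsilon_u .
$$
Substituting into (11) and using $\varrho^2\ge49/D$, we obtain
$$
\frac{2\Phi}g-n\le\frac54\sum_u\epsilon_u-\frac{\varrho^2}4\|y\|^2\le\frac{20K-49}{4D}\,\|y\|^2 .
$$
The coefficient on the right is negative. Hence $\Phi\le ng/2$, and equality requires $y=0$. At equality, the edge angles at each vertex must also attain $h(\frac12,\dots,\frac12)$. Part 2 of Lemma 1 then forces $p\equiv1/D$. $\square$

Under either condition, every tying scheme of Section 2.2 is lossless, and no parameter search is needed. Condition (a) holds for every nonbipartite Ramanujan graph of degree $D\geq81$. Condition (b) also covers bipartite graphs, and it needs a spectral gap of only $C/D$ relative to the degree.

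### 4.2 max-sym-QAOA vs. ma-QAOA

The constant in condition (b) cannot be replaced by any number below $4/3$.

**Theorem 2.** If $G$ is triangle-free and $D$-regular with $q(G)<4/3$, then $\Phi_{\rm ma}>\Phi_{\rm QAOA}$. Moreover, the QAOA optimum is not a local maximum of ma-QAOA.

*Proof.* Let $\phi$ be a unit eigenvector of $Q$ with eigenvalue $q$, and put $r=q/D$. Since $q\ne2D$, we have $\sum_u\phi_u=0$. Set
$$
2\beta_u=\frac\pi4+\varepsilon\phi_u,\qquad
\tan\gamma_{uv}=\frac{\mathrm e^{\varepsilon\tau_{uv}}}{\sqrt{D-1}},\qquad\tau_{uv}=-(\phi_u+\phi_v).
$$
Up to additive constants and $O(\varepsilon^3)$,
$$
\log s_u=\varepsilon\phi_u-\varepsilon^2\phi_u^2,\qquad
\log c_v=-\varepsilon\phi_v-\varepsilon^2\phi_v^2,
$$
$$
\log\cos\gamma_{uv}=-\frac{\varepsilon\tau_{uv}}D-\frac{D-1}{D^2}\varepsilon^2\tau_{uv}^2 .
$$
Now $f_{uv}=s_uc_v\tan\gamma_{uv}\prod_{w\sim u}\cos\gamma_{uw}$ and $\sum_{w\sim u}\tau_{uw}=-q\phi_u$. It follows that
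$$
f_{uv}=\frac g{2D}\exp\big(\varepsilon L_{uv}-\varepsilon^2N_{uv}+O(\varepsilon^3)\big),
$$
where
$$
L_{uv}=r\phi_u-2\phi_v,\qquad N_{uv}=\phi_u^2+\phi_v^2+\frac{D-1}{D^2}\sum_{w\sim u}\tau_{uw}^2 .
$$
Summed over arcs, $\phi_u\phi_v$ gives $q-D$ and $\tau_{uv}^2$ gives $2q$. Consequently,
$$
\sum L_{uv}=0,\qquad\sum L_{uv}^2=D(4+4r-3r^2),\qquad\sum N_{uv}=D(2+2r-2r/D).
$$
Expanding the exponential gives
$$
\Phi=\frac{ng}2+\frac{g\,q(4-3q)}{4D^2}\,\varepsilon^2+O(\varepsilon^3).
$$
The quadratic term is positive. $\square$

For an example, take the *odd graph* of degree $D\ge3$. Its vertices are the $(D-1)$-subsets of $\{1,\dots,2D-1\}$, and two are adjacent when they are disjoint. It is triangle-free, vertex-transitive, and edge-transitive, with $\lambda_{\min}=-(D-1)$ [13]. Here max-sym-QAOA coincides with QAOA and $q=1$. Tying by the full symmetry group is therefore strictly lossy in every degree $D\ge3$.

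These graphs also attain the largest possible order of loss.

**Theorem 3.** Every triangle-free $D$-regular graph satisfies
$$
\frac{\Phi_{\rm ma}}{\Phi_{\rm QAOA}}\le1+\min\Big\{\frac{\mathrm e-1}D,\ \frac{C^2}{384D^2}\Big\}.
$$
For the odd graph of degree $D$, the ratio is at least $1+\frac1{8D^2}-O(D^{-3})$.

*Proof.* Inequality (11) holds for every $D\ge2$, and part 1 of Lemma 1 gives $\epsilon_u\le(\mathrm e-1)/D$. This proves the first bound, which implies the second when $D<C$. For $D\ge C$, apply Lemma 3 with $Q(CI-Q)\preceq(C^2/4)I$ and $\|y\|^2\le n/4$.

In the odd graph, let $V_0$ consist of the sets that do not contain the element $1$. Then $|V_0|=nD/(2D-1)$, and each member of $V_0$ has exactly $D-1$ neighbors outside $V_0$. Take $\beta=\pi/4$ on $V_0$ and $\beta=0$ elsewhere. Take $\sin^2\gamma=1/(D-1)$ on the edges leaving $V_0$ and $\gamma=0$ elsewhere. Then $\Phi=|V_0|\,g_{D-1}$. Using
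$$
\log g_k=\tfrac12\log k-\tfrac12+\tfrac1{4k}+\tfrac1{12k^2}+O(k^{-3}),
$$
we obtain
$$
\frac{\Phi}{\Phi_{\rm QAOA}}=\frac{2D\,g_{D-1}}{(2D-1)\,g_D}=1+\frac1{8D^2}+O(D^{-3}).\qquad\square
$$

### 4.3 Graphs without Symmetry

**Corollary 4.** Fix $D\ge3$, and let $G$ be a uniformly random triangle-free $D$-regular graph on $n$ labeled vertices, with $nD$ even. With probability tending to one as $n\to\infty$, the graph $G$ has no nontrivial automorphism, and

- $\Phi_{\rm ma}=\Phi_{\rm QAOA}$ if $D\ge81$;
- $\Phi_{\rm ma}>\Phi_{\rm QAOA}$ if $D\in\{3,4,5\}$.

*Proof.* A uniformly random $D$-regular graph has a trivial automorphism group with probability tending to one [10]. Its least eigenvalue converges in probability to $-2\sqrt{D-1}$ [11, 12]. It is triangle-free with probability bounded away from zero [9], so both facts survive conditioning on that event. Thus $q\to D-2\sqrt{D-1}>0$ in probability. This limit exceeds $7\sqrt D$ for $D\ge81$ and is at most $1$ for $D\le5$. Apply Theorems 1 and 2. $\square$

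On these graphs, tying by automorphisms removes no parameters. For $D\ge81$, all but two can nevertheless be removed.

### 4.4 Irregular Graphs

Without regularity, the optimal edge angles are still determined by a small amount of data at each vertex.

**Theorem 5.** Let $G$ be any triangle-free graph. Some global maximizer of (1) has the following form. There are three numbers $\beta_u,P_u,F_u$ for each vertex and a set $\mathcal M$ of at most $n$ edges such that
$$
\gamma_{uv}=\begin{cases}\vartheta_{uv},&uv\notin\mathcal M,\\ \pi/2-\vartheta_{uv},&uv\in\mathcal M,\end{cases}
\qquad
\vartheta_{uv}=\frac12\arcsin\frac{2(s_uP_uc_v+s_vP_vc_u)}{F_u+F_v}.
$$
Here $\vartheta_{uv}=0$ when the denominator vanishes.

*Proof.* Among the maximizers in the range of Section 2.1, choose one with the most zero edge angles. Put $P_u=\prod_{w\sim u}\cos\gamma_{uw}$ and $F_u=\sum_{w\sim u}f_{uw}$.

Fix an edge $uv$ with angle $\gamma$. The terms of $\Phi$ that involve $\gamma$ sum to
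$$
N=F_u+F_v=a\sin\gamma+b\cos\gamma,
$$
where $a,b\ge0$ do not depend on $\gamma$, and $a\sin\gamma=f_{uv}+f_{vu}$. Maximality gives $N=\sqrt{a^2+b^2}$.

If $N=0$, then $\Phi$ does not depend on $\gamma$, so $\gamma=0$ by our choice of maximizer. Otherwise $\sin\gamma=a/N$, and hence
$$
N\sin2\gamma=2a\cos\gamma=2(s_uP_uc_v+s_vP_vc_u).
$$

Let $\mathcal M$ be the set of edges with $\gamma>\pi/4$. For such an edge, $f_{uv}+f_{vu}=N\sin^2\gamma>N/2$. Thus $f_{uv}>F_u/2$ or $f_{vu}>F_v/2$. Each vertex $u$ has at most one neighbor $v$ with $f_{uv}>F_u/2$, so $|\mathcal M|\le n$. $\square$

For dense triangle-free graphs, this replaces $\Theta(n^2)$ angles by $3n$ real parameters and at most $n$ marked edges. The theorem does not give an efficient method for finding them.

## 5. Discussion

For one layer on a triangle-free regular graph, the extra angles of ma-QAOA give no improvement when $q\ge C$ and a strict improvement when $q<4/3$. In all cases their relative benefit is $O(D^{-2})$. Symmetry is not necessary for a lossless reduction (Corollary 4), and it does not guarantee one (Theorem 2). The cubic case of Corollary 4 agrees with the advantage that [2] found numerically on triangle-free 3-regular graphs.

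The results tolerate a few triangles. For a general graph, each $\langle C_{uv}\rangle$ has one additional term $-\frac12s_us_v\langle Y_uY_v\rangle$, evaluated before the mixer. This term vanishes unless $uv$ lies in a triangle [2, 6]. Our bounds on the function $\Phi$ do not use triangle-freeness. Under either condition of Theorem 1, the optimal expected cuts of ma-QAOA and QAOA therefore differ by at most the number of edges that lie in triangles.

Some restriction on triangles is necessary. The complete tripartite graph $K_{t,t,t}$ satisfies condition (a) for large $t$. With shared angles on a regular graph, the additional term is nonpositive [5], so QAOA cuts at most $\frac32t^2+O(t^{3/2})$ edges in expectation. For ma-QAOA, choose a vertex $w$ in the first part. Set $\gamma_{uw}=\pi/2$ for $u$ in the second part and $\gamma_{uw}=-\pi/2$ for $u$ in the third. Set $\beta_u=\pi/4$ on these two parts, and set all other angles to zero. The second and third parts are then always measured on opposite sides, which cuts $2t^2$ edges.

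Three questions remain open: the exact spectral threshold between $4/3$ and $C$, random graphs of degree $6\le D\le80$, and depths greater than one. Theorem 1 applies only at large degree, so it does not explain the particular percentages observed on 8-vertex graphs in [3].

The closest earlier work is that of Shi et al. [3] and Sauvage et al. [4]. Both propose tying angles along orbits, and the latter observe that this is lossless on star graphs. Later studies treat dynamical Lie algebras and symmetry reductions of the ansatz [14, 15], or its numerical performance at larger depth [16]. Exact depth-one formulas appear in [2, 5, 6], and the depth-one results for regular graphs in [5, 17] concern two shared angles. To our knowledge, none of these works proves that those two angles are globally optimal among all $n+m$, or identifies a spectral condition for this. Our single-vertex analysis builds on [7]. The entropy terms in Lemma 2 resemble those in the Bethe approximation of the permanent [8], although we use no result from that theory.
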